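# Completely uniformly distributed sequences of low discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x_0,x_1,\ldots$ be a sequence in $[0,1)$ whose first $N$ overlapping $s$-tuples have star discrepancy $O((\log N)^s/N)$ for every fixed $s$. Such a sequence is completely uniformly distributed and has low discrepancy in all dimensions at once. We prove that one exists and that it can be taken to be computable. This improves Levin's bound $O((\log N)^{s+\varepsilon}/N)$. The new bound is optimal for $s=1$ and matches that of the Halton sequence for every $s$. More generally, we attain it simultaneously for any countable family of increasing rules that select tuples of terms.

## 1 Introduction

### 1.1 Preliminaries

The *discrepancy* of points $\mathbf z_0,\ldots,\mathbf z_{N-1}\in[0,1)^s$ is
$$
\Delta(N)=\sup_{\mathbf a\in[0,1]^s}\Big|\#\{n<N:\mathbf z_n\in[0,a_1)\times\cdots\times[0,a_s)\}-Na_1\cdots a_s\Big| .
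$$
So $\Delta(N)/N$ is the usual star discrepancy. An infinite sequence of points is *uniformly distributed* if $\Delta(N)=o(N)$, and it has *low discrepancy* if $\Delta(N)=O((\log N)^s)$. Halton [8] constructed low-discrepancy sequences in every dimension, and his exponent is still the benchmark (see [6]). Schmidt [19] proved that it is optimal for $s=1$.

A sequence $x_0,x_1,\ldots$ in $[0,1)$ is *completely uniformly distributed* (CUD) if its overlapping tuples $(x_n,\ldots,x_{n+s-1})$ are uniformly distributed for every $s$. The notion is due to Korobov [11, 12]. It is the first of Knuth's candidate definitions of a random sequence [10, Section 3.5], and it is the usual requirement on a deterministic sequence that drives a Markov chain simulation [18].

The standard low-discrepancy sequences in $[0,1)$ are not CUD. For example, the van der Corput sequence
$$
0,\ \tfrac12,\ \tfrac14,\ \tfrac34,\ \tfrac18,\ \tfrac58,\ \ldots
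$$
alternates between the two halves of the interval, so no overlapping pair lies in $[0,\frac12)^2$.

### 1.2 $\mathcal F$-balanced sequences

Overlapping tuples are one of many ways to sample a sequence. Write $\mathbb N=\{0,1,\ldots\}$.

**Definition 1.1 (rule).** A *rule of dimension $s$* is a tuple $F=(f_1,\ldots,f_s)$ of strictly increasing maps $\mathbb N\to\mathbb N$ such that $f_1(n),\ldots,f_s(n)$ are distinct for every $n$. For a sequence $x$, let $\Delta_F(N;x)$ be the discrepancy of the points $(x_{f_1(n)},\ldots,x_{f_s(n)})$ with $n<N$.

**Definition 1.2 ($\mathcal F$-balanced sequence).** Let $\mathcal F$ be a family of rules. A sequence $x$ in $[0,1)$ is *$\mathcal F$-balanced* if
$$
\Delta_F(N;x)=O_F\big((\log N)^s\big)
$$
for every $F\in\mathcal F$, where $s$ is the dimension of $F$.

Examples of rules are

1. the windows $(n,n+1,\ldots,n+s-1)$, which form a family we call $\mathcal W$;
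2. the nonoverlapping blocks $(sn,\ldots,sn+s-1)$, and more generally $(dn+r_1,\ldots,dn+r_s)$ for $d\ge1$ and distinct $r_k\ge0$;
3. $(n+1,\,2n+2,\,(n+2)^2)$, whose entries drift apart; and
4. $s$-tuples of consecutive primes.

A $\mathcal W$-balanced sequence is exactly a CUD sequence that has low discrepancy in every dimension.

### 1.3 $\mathcal F$-balanced sequences vs. other CUD sequences

The problem of making the discrepancy of a CUD sequence as small as possible goes back to Korobov. Three lines of earlier work are relevant.

1. Independent uniform random numbers are almost surely CUD, and so are the fractional parts of $\theta^n$ for almost every $\theta>1$ [7]. For independent random numbers, $\Delta(N)$ exceeds $\sqrt N$ infinitely often.
2. Knuth [9] built a CUD sequence from de Bruijn sequences of growing order and alphabet size. Almansi and Becher [1] gave a variant with more slowly growing alphabets. They also raised the possibility of constructing CUD sequences with low discrepancy.
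3. Levin [14] constructed a CUD sequence with $\Delta(N)=O((\log N)^{s+\varepsilon})$ for every $s$ and every $\varepsilon>0$. To our knowledge, this is the best earlier bound.

An elementary construction shows where the difficulty lies. Interleave the coordinates of a $P$-dimensional Halton sequence. For $s\le P$, the windows of length $s$ split into $P$ low-discrepancy sequences, so $\Delta(N)\le C(P)(\log N)^s$. To obtain a CUD sequence, one must let $P$ grow. The bound then loses an unbounded factor, however slowly $P$ grows, even for $s=1$. A $\mathcal W$-balanced sequence has to handle ever longer windows at a bounded total cost to the short ones.

### 1.4 Balancing points vs. balancing overlapping tuples

Our construction uses vector balancing. It draws on three ideas.

1. Discrepancy for boxes can be controlled by balancing Haar functions. This was done by Dwivedi, Feldheim, Gurel-Gurevich, and Ramdas [5] and by Bansal, Jiang, Singla, and Sinha [4].
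2. Random balancing lets the errors of different Haar functions or dyadic boxes cancel. Bansal and Jiang [3] exploited this for integration. Ezeunala, Jha, and Jiang [6] used it to thin random points to discrepancy $O((\log N)^{s+1})$.
3. All prefix sums of a list of vectors can be balanced together. This is due to Banaszczyk [2], and Nikolov [16] used it to handle one coordinate in Tusnády's problem. We use the subgaussian version of Kulkarni, Reis, and Rothvoss [13], which is the only nonelementary result our proofs need.

In these works, each decision concerns a given point or vector. In our problem, a term of the sequence belongs to many tuples, and its effect depends on terms that are still being chosen.

### 1.5 Our contribution

We prove that **an $\mathcal F$-balanced sequence exists for every countable family $\mathcal F$ of rules** (Theorem 2.7). In particular, there is a CUD sequence with low discrepancy in every dimension, and there is a computable one (Theorem 2.8). By Schmidt's theorem, its one-dimensional discrepancy has the least possible order. We make no claim of optimality for $s\ge2$. Taking $\mathcal F$ to be all computable rules gives one sequence whose computable subsequences are all $\mathcal W$-balanced.

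We choose the first binary digit of every term, then the second, and so on. Random refinement of this kind is familiar from Owen's scrambling [17]. Here, digits are chosen in *passes*, and no pass contains two terms of the same tuple. Each pass is therefore a linear balancing problem. Terms in different dyadic intervals can be put in different passes at no cost, so extra error arises only where terms of a tuple share an interval. We show that this is rare enough when $s\ge2$. For $s=1$, we cancel the extra error by pairing terms.

Section 2 gives the construction and its analysis. Section 3 poses open questions.

## 2 Generating $\mathcal F$-balanced sequences

### 2.1 Additional notation and conventions

Logarithms are in base $2$, $[M]=\{0,\ldots,M-1\}$, and $\|\cdot\|$ is the Euclidean norm. Set
$$
\eta=1/9000,\qquad B=20/\eta .
$$

Enlarging $\mathcal F$ if necessary, list its rules as $F_1,F_2,\ldots$, where $F_j=(f_{j,1},\ldots,f_{j,s_j})$. An element of $\mathbb N$ is a *position*. The range of $f_{j,k}$ is *track* $(j,k)$, and $(f_{j,1}(n),\ldots,f_{j,s_j}(n))$ is a *tuple* of $F_j$.

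Deleting finitely many initial tuples from each rule does not affect whether a sequence is $\mathcal F$-balanced. We use this to make the rules start far apart. Let $\sigma_m=s_1+\cdots+s_m$, and let $n_m$ be the least positive integer with
$$
(\log n_m)^{1/4}\ge 2^{\sigma_m}(\sigma_m^2+1).
$$
For $m=2,3,\ldots$ in turn, delete initial tuples of $F_m$ until all its positions exceed every position in the first $n_m$ tuples of $F_1,\ldots,F_{m-1}$. From now on, $F_m$ denotes the shortened rule, reindexed from $0$. The least positions of the rules strictly increase, so each position lies on finitely many tracks.

Let $G$ be the graph on positions in which two positions are adjacent if they lie in a common tuple. Label the positions in increasing order, giving each the least element of $\mathbb N$ not given to a smaller neighbor. The *type* of a position consists of its label and the set of tracks containing it. Thus **two positions of the same type are nonadjacent and lie on the same tracks.**

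Whenever a rule $F_j$ and an integer $N\ge n_j$ are fixed, we abbreviate
$$
s=s_j,\quad f_k=f_{j,k},\quad L=\lceil\log N\rceil,\quad R=L^{1/4},\quad t_k=f_k(N-1),\quad t=\max_k t_k .
$$
We also let $\Gamma$ be the set of multiples of $2^{-L}$ in $[0,1]$. The phrase "$N$ is large" means that $N$ exceeds a threshold computable from $j$ and $s_1,\ldots,s_j$.

**Lemma 2.1.** *The positions $u\le t$ have at most $R$ types. Moreover, $G$ has a spanning subgraph $G_t$ of maximum degree at most $R$ that contains every edge incident to a position $u\le t$.*

*Proof.* The rules that use some position $u\le t$ are $F_1,\ldots,F_m$ for some $m\ge j$. If $m>j$, then $t$ exceeds all positions in the first $n_m$ tuples of $F_j$, so $N>n_m$. If $m=j$, then $N\ge n_m$ by assumption. In both cases, $2^{\sigma_m}(\sigma_m^2+1)\le R$.

Let $G_t$ consist of the edges arising from $F_1,\ldots,F_m$. A position lies in at most $\sigma_m$ tuples of these rules, each of size at most $\sigma_m$. So $G_t$ has maximum degree at most $\sigma_m^2$. The positions $u\le t$ therefore have at most $\sigma_m^2+1$ labels and at most $2^{\sigma_m}$ sets of tracks. ∎

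A *cell of depth $i$* is an interval $[r2^{-i},(r+1)2^{-i})\subseteq[0,1)$. The Haar function $h_J$ of a cell $J$ equals $1$ on the left half of $J$, $-1$ on the right half, and $0$ elsewhere. Put $h_*=1$. Let $J_i(a)$ be the cell of depth $i$ containing $a$, and let $J_i(1)$ be the rightmost cell of depth $i$. For $a\in\Gamma$, the Haar expansion of an indicator function is
$$
\mathbf 1_{[0,a)}=a+\sum_{i<L}c_i(a)\,h_{J_i(a)},\qquad c_i(a)=2^i\int_0^a h_{J_i(a)}\in[0,\tfrac12]. \tag{1}
$$
Truncating the sum to $i<d$ gives the average of $\mathbf 1_{[0,a)}$ over each cell of depth $d$. So every such truncation takes values in $[0,1]$.

Finally, rounding the corner $\mathbf a$ of a box up or down to $\Gamma^s$ changes $Na_1\cdots a_s$ by at most $s$. Restricting the supremum defining $\Delta(N)$ to $\Gamma^s$ therefore lowers it by at most $s$.

### 2.2 The halving step

Kulkarni, Reis, and Rothvoss [13, Theorem 1] proved the following. For any vectors $V_1,\ldots,V_T\in\mathbb R^d$ of norm at most $1$, there are random signs $\xi_1,\ldots,\xi_T$ such that every prefix sum $S=\sum_{r\le q}\xi_rV_r$ satisfies
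$$
\mathbb E\exp\big(\langle w,S\rangle^2/100\big)\le2\qquad\text{for all unit vectors }w .
$$

**Lemma 2.2.** *If $\|V_r\|^2\le5$ for all $r$, there are random signs such that every prefix sum $S$ and every vector $w$ satisfy*
$$
\mathbb E\exp\langle w,S\rangle\le\exp\big(250\|w\|^2\big).
$$

*Proof.* Apply the quoted theorem to the vectors $V_r/\sqrt5$, and multiply all signs by one independent uniform sign. For a unit vector $w$, the variable $Y=\langle w,S\rangle/\sqrt5$ is then symmetric, and $\mathbb EY^{2r}\le100^rr!$. Since $(2r)!\ge2^r(r!)^2$,
$$
\mathbb Ee^{\lambda Y}\le\sum_{r\ge0}\frac{(100\lambda^2)^r\,r!}{(2r)!}\le e^{50\lambda^2}.
$$
Rescaling gives the lemma. ∎

Fix a positive integer $M$. We will draw signs $\varepsilon_i(u)$ for $i,u\in[M]$. They determine nested cells: $C_0(u)=[0,1)$, and $C_{i+1}(u)$ is the left half of $C_i(u)$ if $\varepsilon_i(u)=1$ and the right half otherwise. Let $y_u$ be the left endpoint of $C_M(u)$, so that $h_{C_i(u)}(y_u)=\varepsilon_i(u)$.

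The signs $\varepsilon_i(u)$ form *level $i$*. Suppose all earlier levels have been drawn. Level $i$ is organized as follows.

**Units.** Let $d_i(u)$ be the number of neighbors $u'\in[M]$ of $u$ with $C_i(u')=C_i(u)$. Call $u$ *crowded* if $d_i(u)\ge B$.

For each cell of depth $i$ and each type, form the increasing *list* of positions in $[M]$ having that cell and that type. Split the list into *units* from left to right. If the first remaining position is crowded and has a successor in the list, the two form a *pair*. Otherwise, the first remaining position forms a *single*. Note that a crowded single is the last position in its list.

**Passes.** Two units in the same cell *conflict* if a position of one is adjacent to a position of the other. Color the units of each cell greedily with $1,2,\ldots$ so that conflicting units get different colors. Then
$$
\operatorname{color}(U)\le1+\sum_{u\in U}d_i(u). \tag{2}
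$$
*Pass* $(i,J,c)$ consists of the units of color $c$ in cell $J$, and it may be empty. No pass contains two adjacent positions.

**Vectors.** When the pass containing $u$ is about to run, define a vector $v_i(u)$. Its coordinates are indexed by triples $(j,k,H)$, where $(j,k)$ is a track meeting $[M]$ and $H=(H_l)_{l\ne k}$ consists of $s_j-1$ symbols. Each $H_l$ is either $*$ or a cell of depth less than $M$.

Suppose $u=f_{j,k}(n)$ and tuple $n$ of $F_j$ lies in $[M]$. Write $u_l=f_{j,l}(n)$. Call $H$ *known* if each $H_l$ is either $*$ or a cell $C_e(u_l)$ for which $\varepsilon_e(u_l)$ has already been drawn. For known $H$, set
$$
v_i(u)_{j,k,H}=\sqrt{\omega_{j,i}}\prod_{l\ne k}h_{H_l}(y_{u_l}),\qquad \omega_{j,i}=\frac{2^{-j}}{s_j(i+2)^{s_j-1}} .
$$
Each factor is $1$ or a sign that has already been drawn. All other entries of $v_i(u)$ are zero. At most $(i+2)^{s_j-1}$ choices of $H$ are known for each track $(j,k)$, so $\|v_i(u)\|^2\le\sum_j2^{-j}\le1$.

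Adjoin new orthonormal coordinate vectors $\mathbf e_u$ for $u\in[M]$. The vector of a unit is
$$
V_U=\begin{cases}v_i(u)+\mathbf e_u&\text{if }U=\{u\},\\ v_i(u)-v_i(u')+\mathbf e_u&\text{if }U=\{u,u'\}\text{ with }u<u'.\end{cases}
$$
In both cases, $\|V_U\|^2\le5$.

```text
// Draws level i for the positions in [M], given all earlier levels.
1: procedure Halve(i, M)
2:    Form the units and color them.
3:    for each cell J of depth i, from left to right, do
4:       for c := 1 to M do
5:          Sort the units of pass (i, J, c) by largest position.
6:          Compute their vectors V_U and draw signs ξ_U by Lemma 2.2.
7:          Give the first position of each unit U the sign ξ_U.
8:          Give the second position of each pair U the sign −ξ_U.
```

For a threshold $\tau$, let
$$
S_{i,J,c}(\tau)=\sum_{\max U\le\tau}\xi_UV_U,
$$
where $U$ ranges over pass $(i,J,c)$. This is a prefix sum of vectors that are fixed before the pass runs. So for any $w$ determined by earlier passes,
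$$
\mathbb E\big[\exp\langle w,S_{i,J,c}(\tau)\rangle\ \big|\ \text{earlier passes}\big]\le\exp\big(250\|w\|^2\big). \tag{3}
$$

The coordinates $\mathbf e_u$ keep a large set of positions from moving together.

**Lemma 2.3.** *Run levels $0,\ldots,M-1$ in order.*

1. *Fix $a\in[0,1]$ and sets $A_i\subseteq[M]$. The probability that $C_{i+1}(u)=J_{i+1}(a)$ for all $i<M$ and all $u\in A_i$ is at most $\exp(-\eta\sum_i|A_i|)$.*
2. *Fix a cell $J$ of depth $i\le M$ and a set $A\subseteq[M]$ with $|A|\ge3^im$, where $m\ge1$. The probability that no $u\in A$ has $C_i(u)=J$ is at most $ie^{-\eta m}$.*

*Proof.* Condition on the levels before $i$, and let $A$ be any set determined by them. Then $\sum_{u\in A}\varepsilon_i(u)=\sum_U\lambda_U\xi_U$, where $\lambda_U\in\{0,\pm1\}$ and $\sum_U\lambda_U^2\le|A|$. Apply (3) to each pass of level $i$, taking $w=\lambda\sum_U\lambda_U\mathbf e_{\min U}$ with the sum over that pass. This gives
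$$
\mathbb E\exp\Big(\lambda\sum_{u\in A}\varepsilon_i(u)\Big)\le\exp\big(250\lambda^2|A|\big)\qquad\text{for all real }\lambda .
$$
By Markov's inequality with $\lambda=\pm1/1500$, the conditional probability that at least two thirds of $A$ receive a prescribed sign is at most $e^{-\eta|A|}$.

Item 1 follows by multiplying these bounds over the levels. For item 2, follow the positions of $A$ whose current cell contains $J$. While there are at least $m$ of them, each level retains at least a third, except with conditional probability at most $e^{-\eta m}$. ∎

### 2.3 Algorithm and analysis

The procedure below produces a finite sequence. Theorem 2.6 bounds its discrepancy, and Theorem 2.7 passes to an infinite sequence.

```text
// Returns M terms of a random sequence for the rules F_1, F_2, ....
1: procedure Generate(M)
2:    for i := 0 to M − 1 do
3:       Halve(i, M)
4:    return y = (y_0, ..., y_{M−1})
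```

In the next two lemmas and Theorem 2.6, $F_j$ and $N$ are fixed, $N$ is large, and $M>\max(t,L)$. The first lemma limits the number of relevant colors.

**Lemma 2.4.** *With probability at least $1-N^{-3}$, every position $u$ in the first $N$ tuples of $F_j$ satisfies*
$$
d_i(u)\le\frac{2BL}{i+1}\qquad\text{for all }i<L .
$$

*Proof.* For $i=0$, Lemma 2.1 gives $d_0(u)\le R$. For $i\ge1$, a violation gives a set $A$ of more than $BL/i$ neighbors of $u$ that all lie in one cell of depth $i$. For a fixed set and cell, Lemma 2.3(1) bounds the probability of this by $e^{-\eta i|A|}\le e^{-20L}$.

There are at most $sN\cdot L\cdot2^R\cdot2^L\le s2^{4L}$ choices of $u$, $i$, $A$, and the cell. A union bound finishes the proof. ∎

Lemma 2.4 is not enough in dimension one, because $\sum_{i<L}L/(i+1)$ is not $O(L)$. The pairs were introduced for this case. Call $u$ *exceptional for $(i,J,\tau)$* if

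- $C_i(u)=J$,
- $u$ is crowded at level $i$, and
- $u$ is the last position in its list that is at most $\tau$.

There is at most one such position of each type, so there are at most $R$ when $\tau\le t$. Let $E_i(a)$ be the set of positions that are exceptional for $(i,J_i(a),t)$.

**Lemma 2.5.** *With probability at least $1-2N^{-3}$,*
$$
\sum_{i<L}|E_i(a)|\le(B+2)L\qquad\text{for all }a\in\Gamma .
$$

*Proof.* We first confine the exceptional positions to small deterministic sets. We then show that too many of them would force an unlikely event.

*Step 1: locating exceptional positions.* For each type, take the last $3^iBL$ positions $u\le t$ of that type, or all of them if there are fewer. Let $T_i$ be the union of these sets over all types. Then $T_i\subseteq T_{i+1}$ and $|T_i|\le3^iBLR$.

Fix a cell of depth $i<L$ and a type with at least $3^iBL$ positions $u\le t$. By Lemma 2.3(2), one of the last $3^iBL$ of them lies in that cell, except with probability at most $Le^{-20L}$. There are at most $2^LR$ choices of cell and type. So with probability at least $1-N^{-3}$,
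$$
E_i(a)\subseteq T_i\qquad\text{for all }i<L\text{ and }a\in\Gamma. \tag{4}
$$

*Step 2: an unlikely event.* Let $\mathcal P$ be the set of powers of two $p$ with $L/R\le p<L$. Since $p\ge L^{3/4}$ and $N$ is large, $|T_{2p}|\le e^{3p}$. Also, a ball of radius $2$ in $G_t$ has at most $R^2+1\le p$ positions. Hence at most $e^{4p}$ sets are contained in a ball of radius $2$ centered in $T_{2p}$.

Call $A\subseteq[M]$ *$p$-admissible* if, for some $m\ge0$, it is a union of $m$ such sets and $|A|\ge Bm$. Since $\eta B/4=5$,
$$
\sum_{A\ p\text{-admissible}}e^{-\eta p|A|/4}\le\sum_{m\ge0}e^{4pm}e^{-5pm}\le2. \tag{5}
$$

Fix $a\in\Gamma$ and a $p$-admissible set $A_p$ for each $p\in\mathcal P$. Say that this family *follows $a$* if $C_p(u)=J_p(a)$ for all $p\in\mathcal P$ and $u\in A_p$. Apply Lemma 2.3(1), using the set $A_p$ on the levels $p/2\le i<p$. These ranges of levels are disjoint, so the family follows $a$ with probability at most
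$$
\exp\Big(-\frac\eta2\sum_pp|A_p|\Big).
$$
If $\sum_pp|A_p|>BL$, this is at most $e^{-5L}\prod_pe^{-\eta p|A_p|/4}$. By (5), the sum over all such families and all $a$ is at most
$$
(2^L+1)\,e^{-5L}\,2^{|\mathcal P|}\le N^{-3}.
$$
So with probability at least $1-N^{-3}$, every admissible family that follows some $a\in\Gamma$ satisfies
$$
\sum_{p\in\mathcal P}p|A_p|\le BL. \tag{6}
$$

*Step 3: counting.* Assume (4) and (6), and fix $a\in\Gamma$. For $p\in\mathcal P$, choose $i$ with $p\le i<\min(2p,L)$ to maximize $|E_i(a)|$. Let $E'$ be a maximal subset of $E_i(a)$ whose positions are at pairwise distance at least $3$ in $G_t$. Let $A_p$ consist of $E_i(a)$ together with all neighbors $u'\in[M]$ of positions in $E'$ such that $C_i(u')=J_i(a)$.

By maximality, $A_p$ is covered by the balls of radius $2$ around $E'$, and $E'\subseteq T_{2p}$ by (4). Each position of $E'$ is crowded, and their neighborhoods are disjoint, so $|A_p|\ge B|E'|$. Thus $A_p$ is $p$-admissible. The family $(A_p)$ follows $a$ because $J_i(a)\subseteq J_p(a)$.

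The levels $p\le i<\min(2p,L)$ contribute at most $p|A_p|$ to the sum in the lemma. By (6), these contributions total at most $BL$. Fewer than $2L/R$ levels remain, and each contributes at most $R$. ∎

**Theorem 2.6.** *There is a constant $K_j$, computable from $j$ and $s_j$, such that the output $y$ of Generate$(M)$ satisfies*
$$
\Delta_{F_j}(N;y)\le K_jL^s
$$
*with probability at least $1-3N^{-3}$.*

*Proof.* It suffices to bound, for all $\mathbf a\in\Gamma^s$,
$$
D(\mathbf a)=\sum_{n<N}\Big(\prod_{k=1}^s\mathbf 1_{[0,a_k)}(y_{f_k(n)})-a_1\cdots a_s\Big).
$$

*Step 1: assigning terms to passes.* Expand each indicator by (1) and multiply out. The constant term cancels. Every other nonzero term involves one sign from each of some positions of the tuple. These positions are pairwise adjacent, so their signs were drawn in different passes. Assign the term to the sign that was drawn last.

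Let $u=f_k(n)$ with $n<N$, and let $i<L$. No term of tuple $n$ is assigned to $\varepsilon_i(u)$ unless $C_i(u)=J_i(a_k)$. In that case, the assigned terms sum to $\varepsilon_i(u)\gamma_{i,k}(u)$, where
$$
\gamma_{i,k}(u)=c_i(a_k)\prod_{l\ne k}\Big(a_l+\sum_{e<r_l}c_e(a_l)\,h_{J_e(a_l)}(y_{f_l(n)})\Big).
$$
Here $r_l\in\{i,i+1\}$ is the number of signs of $f_l(n)$ drawn before $\varepsilon_i(u)$. Each bracket is a truncation of (1), so
$$
|\gamma_{i,k}(u)|\le1. \tag{7}
$$

Define a deterministic vector $w_{i,k}$ as follows. Put $b_l(*)=a_l$ and $b_l(J_e(a_l))=c_e(a_l)$ for $e\le i$, and let $b_l$ vanish on all other cells. For the present $j$ and $k$, the entry of $w_{i,k}$ at $(j,k,H)$ is
$$
\omega_{j,i}^{-1/2}\,c_i(a_k)\prod_{l\ne k}b_l(H_l).
$$
All its other entries are zero. Then $\gamma_{i,k}(u)=\langle w_{i,k},v_i(u)\rangle$, and
$$
\|w_{i,k}\|^2\le\frac{(i+2)^{s-1}}{\omega_{j,i}}=2^js\,(i+2)^{2s-2}. \tag{8}
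$$

The inner product $\langle w_{i,k},v_i(u)\rangle$ vanishes when $u$ is not on track $(j,k)$. The positions $u\le t_k$ on that track are exactly the $f_k(n)$ with $n<N$. Therefore
$$
D(\mathbf a)=\sum_{k=1}^s\ \sum_{i<L}\ \sum_{\substack{u\le t_k\\ C_i(u)=J_i(a_k)}}\varepsilon_i(u)\,\langle w_{i,k},v_i(u)\rangle .
$$
Grouping positions into units gives
$$
D(\mathbf a)=\sum_{k=1}^s\sum_{i<L}\Big(\sum_c\big\langle w_{i,k},S_{i,J_i(a_k),c}(t_k)\big\rangle+\rho_{i,k}\Big), \tag{9}
$$
where $\rho_{i,k}$ comes from the pairs $\{u,u'\}$ with $u\le t_k<u'$. The first position of such a pair is exceptional for $(i,J_i(a_k),t_k)$. By (7), each of these pairs contributes at most $1$ to $|\rho_{i,k}|$.

*Step 2: the low colors.* Put $\kappa_i=B$ if $s=1$, and $\kappa_i=5BL/(i+1)$ if $s\ge2$. Define
$$
Z_k(\mathbf a)=\sum_{i<L}\ \sum_{c\le\kappa_i}\big\langle w_{i,k},S_{i,J_i(a_k),c}(t_k)\big\rangle .
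$$
By (8),
$$
\sum_{i<L}\kappa_i\|w_{i,k}\|^2\le QL^{2s-1},\qquad Q=10Bs\,2^{j+2s}.
$$
For $s\ge2$, this uses $(i+2)^{2s-2}/(i+1)\le2(2L)^{2s-3}$.

Each pass occurs at most once in $Z_k(\mathbf a)$. Applying (3) pass by pass gives
$$
\mathbb E\exp\big(\lambda Z_k(\mathbf a)\big)\le\exp\big(250\lambda^2QL^{2s-1}\big).
$$
With $K=\sqrt{1000Q(s+4)}$, Markov's inequality yields
$$
\Pr\big(|Z_k(\mathbf a)|>KL^s\big)\le2e^{-(s+4)L}.
$$
There are $s(2^L+1)^s\le se^{sL}$ choices of $k$ and $\mathbf a$. So with probability at least $1-N^{-3}$,
$$
|Z_k(\mathbf a)|\le KL^s\qquad\text{for all }k\text{ and all }\mathbf a\in\Gamma^s. \tag{10}
$$

*Step 3: the remaining terms.* Assume (10). There are two cases.

**Case 1: $s\ge2$.** Assume the conclusion of Lemma 2.4. Consider a unit $U$ at level $i$ with $\max U\le t_k$ and $\langle w_{i,k},V_U\rangle\ne0$. One of its positions lies on track $(j,k)$. Its positions have the same type, so they all lie on that track, and hence in the first $N$ tuples of $F_j$. By (2),
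$$
\operatorname{color}(U)\le1+\frac{4BL}{i+1}\le\kappa_i .
$$
Thus colors above $\kappa_i$ contribute nothing to (9). Since $|\rho_{i,k}|\le R$,
$$
|D(\mathbf a)|\le sKL^s+sLR\le s(K+1)L^s .
$$

**Case 2: $s=1$.** Assume the conclusion of Lemma 2.5. Now $\langle w_{i,1},v_i(u)\rangle$ equals $c_i(a_1)$ on track $(j,1)$ and $0$ off it. The two positions of a pair have the same type, so $\langle w_{i,1},V_U\rangle=0$ for every pair $U$.

By (2), a single of color greater than $B$ is crowded. It is then last in its list, so it is exceptional if it contributes to (9). Hence $D(\mathbf a)-Z_1(\mathbf a)$ is a sum of terms of absolute value at most $1$, with at most one for each level $i$ and position in $E_i(a_1)$. This gives
$$
|D(\mathbf a)|\le(K+B+2)L .
$$

In either case, the assumed events fail with total probability at most $3N^{-3}$. Allowing corners outside $\Gamma^s$ adds at most $s$, so $K_j=\lceil s(K+B+3)\rceil$ suffices. ∎

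The constants do not depend on $M$, which gives the main result.

**Theorem 2.7.** *For every countable family $\mathcal F$ of rules, there is an $\mathcal F$-balanced sequence $x$. It can be chosen so that $x_u$ is a multiple of $2^{-u}$ for every $u$.*

*Proof.* Choose $N_j$ so that Theorem 2.6 applies to $F_j$ for all $N\ge N_j$ and so that $\sum_{N\ge N_j}3N^{-3}<2^{-j-1}$. By a union bound, for each $M$, some outcome of Generate$(M)$ satisfies the bound of Theorem 2.6 for every $j$ and $N\ge N_j$ with $\max(t,L)<M$. Fix one such outcome for each $M$.

By a diagonal argument, there is an infinite sequence of values of $M$ along which every sign $\varepsilon_i(u)$ is eventually constant. The limiting signs define nested cells for each position $u$. Let $x_u$ be the left endpoint of its cell of depth $u$.

Fix $j$ and $N\ge N_j$. For all sufficiently large $M$ in the chosen sequence, $x_u$ and $y_u$ lie in the same cell of depth $L$ whenever $L\le u\le t$. Since $f_k(n)\ge n$, only the tuples with $n<L$ can be counted differently by a box with corner in $\Gamma^s$. Hence
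$$
\Delta_{F_j}(N;x)\le K_jL^s+L+s=O_j\big((\log N)^s\big).
$$
Restoring the deleted tuples of a rule adds a constant to this bound. ∎

For windows, the compactness argument can be replaced by a finite search.

**Theorem 2.8.** *There is a computable sequence of dyadic rationals in $[0,1)$ whose first $N$ overlapping $s$-tuples have discrepancy $O_s((\log N)^s)$ for every $s\ge1$.*

*Proof.* Apply Theorem 2.7 to $\mathcal W$, listed by length. The numbers of deleted tuples and the constants $N_j$ and $K_j$ are all computable. So there is a computable integer function $g$ such that the resulting sequence satisfies
$$
\Delta(N)\le g(s)\lceil\log2N\rceil^s \tag{11}
$$
for windows of every length $s$ and all $N\ge1$.

Let $M_m=2^{2^m}$ for $m\ge1$. Search for a block of $M_m$ numbers in $[0,1)$, with term $u$ a multiple of $2^{-u}$, that satisfies (11) for all $s\le m$ and $N\le M_m-s+1$. The search space is finite, the condition is decidable, and Theorem 2.7 supplies a solution. Concatenate the first solutions found for $m=1,2,\ldots$.

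Fix $s$, and suppose the $N$th window starts in block $m\ge2$. Then $\log N\ge2^{m-1}$. The blocks before block $s$ contribute $O_s(1)$ to the discrepancy, and fewer than $s$ windows cross each boundary between blocks. Therefore
$$
\Delta(N)\le O_s(1)+\sum_{r\le m}\big(g(s)(2^r+1)^s+s\big)=O_s(2^{ms})=O_s\big((\log N)^s\big).\qquad∎
$$

## 3 Discussion

A single sequence can meet Halton's bound in every dimension and along any countable family of rules. Several questions remain.

1. Is there an explicit $\mathcal W$-balanced sequence, with $x_n$ computable in time polynomial in $\log n$? The search in Theorem 2.8 is far slower, whereas Levin's construction is explicit.
2. Is the exponent $s$ in Theorem 2.7 necessary for some family of rules when $s\ge2$? For $s=1$, it is necessary for every rule.
3. Can the rules be injective without being increasing? Our proof needs the first $N$ positions of every track to form a prefix in one common order.
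4. What happens when the terms are tied together by $x_{n+1}=2x_n \bmod 1$? This is Korobov's separate problem on the discrepancy of normal numbers, for which Levin [15] obtained $\Delta(N)=O((\log N)^2)$. Our method chooses the digits of different terms separately, so it does not apply there.
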